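\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\mathfrak{e}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\aut}{\mathfrak{aut}}
\newcommand{\sll}{\mathfrak{sl}_2(\R)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1.}}

\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Homogeneous CR-manifolds of CR-dimension one]{Homogeneous CR-manifolds of CR-dimension one and the classification in dimension 5}
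\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Locally homogeneous CR-manifolds of dimension 5 have been classified when they are hypersurfaces in $\C^3$. We settle the remaining case, that of CR-dimension 1 and codimension 3, and so complete the classification in dimension 5. The list is deduced from a theorem valid in every dimension, which puts the locally homogeneous CR-manifolds of CR-dimension 1 in one-to-one correspondence with certain Lie algebras with marked generators. We also describe the stability groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a real-analytic generic submanifold of a complex space, $p\in M$, and $D=T^{\C}M$ is the complex tangent bundle, with complex structure $J$. We write $\aut\,M_p$ for the Lie algebra of germs at $p$ of infinitesimal CR-automorphisms, and $\aut_pM_p$ for the \emph{stability subalgebra} of those vanishing at $p$. The manifold is \emph{locally homogeneous} if the values of $\aut\,M_p$ fill $T_pM$ for every $p$. It is of \emph{finite type} if sections of $D$ and their iterated brackets span $TM$. Equivalence always means local CR-equivalence.

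The locally homogeneous CR-manifolds of dimension 3 were found by E.~Cartan \cite{Ca}, and dimension 4 is the subject of the paper \cite{BK} of Beloshapka and Kossovskiy. In dimension 5, apart from totally real manifolds, there are two cases: hypersurfaces in $\C^3$, and submanifolds of $\C^4$ of CR-dimension 1. The first case was settled by Fels and Kaup \cite{FK}, Doubrov, Medvedev and The \cite{DMT}, Kossovskiy and Loboda \cite{KL}, Loboda \cite{Lo}, and Doubrov, Merker and The \cite{DMeT}. In the second case the equivalence problem and normal forms have been studied for totally non-degenerate manifolds \cite{MS,Sa}. For CR-dimension 1 and any dimension $n\ge4$, Kruglikov \cite{Kr} proved that finite type implies $\dim\aut\,M_p\le n+2$, and described the most symmetric models. To our knowledge the homogeneous manifolds have not been classified for any $n\geq5$.

In this paper we give the full list for $n=5$, and a classification by algebraic data for all $n$. From now on $M$ has CR-dimension 1 and real dimension $n$, so $M\subset\C^{n-1}$. The coordinates are $z=x+iy$ and $w_j=u_j+iv_j$.

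A \emph{marked algebra} $(\kk,L)$ is a real Lie algebra $\kk$ with a vector $L=X+iY\in\kk^{\C}$ such that $X,Y$ generate $\kk$. An isomorphism of marked algebras is required to preserve the line $\C L$. So the isomorphism classes in dimension $n$ are the $\C^*$-orbits of ideals of codimension $n$ in the free Lie algebra on $X,Y$. We denote by $M(\kk,L)$ the Lie group of $\kk$ with the left-invariant CR-structure $T^{0,1}=\C L$. A marked algebra $(\m,L)$ is \emph{graded} if it has a derivation $E$ with $[E,X]=X$, $[E,Y]=Y$.

A \emph{triple} $(\g,H,L)$ is a real Lie algebra generated by non-zero elements $H,X,Y$ with
\[
[H,X]=Y,\qquad [H,Y]=-X,\qquad L=X+iY .
\]
Isomorphisms preserve $H$ and $\C L$. A triple defines an invariant CR-structure $M(\g,H,L)$ on the local quotient $G/\exp\R H$. It is \emph{flat} if $X,Y$ generate a graded marked algebra. For example, let $\chi\in\R[t]$ be monic and let $\g_\chi$ be the free $\R[t]/(\chi)$-module on $H,X,Y$, with the above relations and $[X,Y]=tH$. For $\chi=t-\kappa$ we write $\e_\kappa$ instead of $\g_\chi$. Thus $\e_{-1}\cong\sll$.

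We call a marked algebra \emph{exceptional} if it is isomorphic to one of the following.
\begin{itemize}
\item[(E0)] A marked algebra with a derivation $\delta$ such that $\delta L=cL$, $c\in\C^*$.
\item[(E1)] The subalgebra of $\m\rtimes\R E$ with generators $(X+E,\,Y)$, where $(\m,L)$ is graded.
\item[(E2)] The subalgebra of $\m\rtimes(\R E+\R H)$ with generators $(X+E,\,Y+H)$, where $(\m,L)$ is graded and has a derivation $H$ with $[H,X]=Y$, $[H,Y]=-X$.
\item[(E3)] The subalgebra of $\g$ with generators $(X,\,Y-H)$, where $(\g,H,L)$ is a triple admitting a homomorphism to $\e_{-1}$ that sends $H,X,Y$ to $H,X,Y$.
\end{itemize}

A locally homogeneous $M$ of infinite type is a product $N\times\R^k$ (Proposition \ref{product}). For finite type we have the following trichotomy.

\begin{theorem}\label{tri}
Let $n\ge4$. A locally homogeneous $n$-dimensional CR-manifold of CR-dimension $1$ and finite type belongs, up to equivalence, to exactly one of three classes.
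\begin{itemize}
\item[(A)] $M(\m,L)$ with $(\m,L)$ graded. Here $\aut\,M_p=\m\rtimes\h$, where $\h$ is the algebra of derivations preserving $\C L$, and $\dim\h$ is $1$ or $2$.
\item[(B)] $M(\g,H,L)$ with a non-flat triple of dimension $n+1$. Here $\aut\,M_p=\g$.
\item[(C)] $M(\kk,L)$ with $(\kk,L)$ non-exceptional. Here $\aut\,M_p=\kk$.
\end{itemize}
Two manifolds of one class are equivalent if and only if their data are isomorphic.
\end{theorem}

To state the explicit classification we introduce several types of marked algebras. Brackets that are not listed are zero. For an invertible traceless operator $\sigma$ on the plane with basis $A,B$, let $\s(\sigma)$ be the simple algebra with basis $A,B,[A,B]$ in which $\ad[A,B]$ acts on that plane as $\sigma$. Types I and II exist for every $n$, and types III--IX have $n=5$. Different parameter values are identified only as stated.

\head{Type I} $\kk=\R X\oplus\R Y\oplus\R[x,y]/\ia$, where $\ia$ is an ideal of codimension $n-2$, and $[X,Y]=1$, $[X,f]=xf$, $[Y,f]=yf$. The ideal is taken up to rotations and dilations of $(x,y)$. The manifold is
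\[
v_j=F_j(x,y),\qquad 2\le j\le n-1,
\]
where the Laplacians $\Delta F_j$ form a basis of solutions of the system $f(\partial_x,\partial_y)u=0$, $f\in\ia$.

\head{Type II} $\kk=\R X\oplus\R[t]/(\pi)$, $Y=1$, $[X,f]=tf$, where $\pi$ is monic of degree $n-1$ and $\pi(0)\ne0$. The roots of $\pi$ are taken up to a common real factor. The manifold is the tube over the curve $\varphi(t)\in\R^{n-1}$ whose components form a basis of solutions of $\pi(d/dt)u=0$.

\head{Type III} For $ar+bp=-1$,
\begin{gather*}
[X,Y]=Z,\quad [X,Z]=W,\quad [Z,W]=C,\quad [X,W]=pZ+qW+rC,\quad [X,C]=qC,\\
[Y,Z]=aZ+bC,\quad [Y,W]=aW+bqC,\quad [Y,C]=2aC,
\end{gather*}
with $(a,b,p,q,r)\sim(ca,c^{-2}b,c^2p,cq,c^{-1}r)$, $c\in\R^*$.

\head{Type IV} For $p\neq0$ and $q,r\in\R$,
\[
[X,Y]=Z,\quad [Y,Z]=C,\quad [X,Z]=pY+qZ+U,\quad [X,U]=U+rC,\quad [X,C]=qC .
\]

\head{Type V} For $\mu\ne0$ and $r,s\in\R$,
\begin{gather*}
[X,Y]=Y+U,\quad [Y,U]=C_1,\quad [Y,C_1]=C_2,\quad [X,U]=\mu U+rC_1+sC_2,\\
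[X,C_1]=(\mu+1)C_1+rC_2,\quad [X,C_2]=(\mu+2)C_2 .
\end{gather*}

\head{Type VI} $\kk=\s(\sigma)\oplus\langle X_0,Y_0\rangle$ with $[X_0,Y_0]=Y_0$, and $X=A+X_0$, $Y=B+Y_0$.

\head{Type VII} The same with $[X_0,Y_0]=0$ and $\sigma A=\alpha B$, $\sigma B=-\beta A$, $\alpha\beta\neq0$. The unordered pair $\{\alpha,\beta\}$ is taken up to a positive factor.

\head{Type VIII} $\kk=\sll\ltimes\R^2$,
\[
X=\left(\begin{pmatrix}\Phi_{xxy}&\Phi_{xyy}\\-\Phi_{xxx}&-\Phi_{xxy}\end{pmatrix},e_1\right),\qquad
Y=\left(\begin{pmatrix}\Phi_{xyy}&\Phi_{yyy}\\-\Phi_{xxy}&-\Phi_{xyy}\end{pmatrix},e_2\right).
\]
Here $\Phi(x,y)$ is a real cubic form with non-zero discriminant, taken up to rotations and a non-zero factor.

\head{Type IX} $\kk=\sll\ltimes\R^2$,
$X=\left(\left(\begin{smallmatrix}0&b\\ \varepsilon&0\end{smallmatrix}\right),e_1\right)$,
$Y=\left(\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right),0\right)$, where $b\in\R$, $\varepsilon=\pm1$.

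\medskip
Embeddings of all the corresponding manifolds are given in Proposition \ref{embed}.

\begin{main}
Every locally homogeneous $5$-dimensional CR-manifold of CR-dimension $1$ is equivalent to one of the following. They are pairwise inequivalent, apart from the identifications of parameters stated here and in the definition of the types.

\smallskip\noindent
{\rm CASE 1:} $\dim\aut_pM_p=\infty$.
\begin{itemize}
\item[(1.1)] $\C\times\R^3$.
\item[(1.2)] $N^3\times\R^2$, where $N^3$ is the sphere or one of Cartan's homogeneous hypersurfaces.
\item[(1.3)] $N^4\times\R$, where $N^4$ is a manifold from Theorem \ref{four}.
\end{itemize}

\noindent
{\rm CASE 2:} $\dim\aut_pM_p=2$.
\begin{itemize}
\item[(2.1)] $v_2=|z|^2,\ v_3=x|z|^2,\ v_4=y|z|^2$.
\end{itemize}

\noindent
{\rm CASE 3:} $\dim\aut_pM_p=1$.
\begin{itemize}
\item[(3.1)] $v_2=x^2,\ v_3=x^3,\ v_4=x^4$.
\item[(3.2)] $M(\g_\chi,H,L)$, where $\chi\neq t^2$ is quadratic, with roots taken up to a common positive factor.
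\end{itemize}

\noindent
{\rm CASE 4:} $\dim\aut_pM_p=0$.
\begin{itemize}
\item[(4.1)] Type {\rm I}, except for the homogeneous ideals and the ideals of the two subsets $\{(2,0),(3,\pm i)\}$ and $\{(1,0),(0,\pm i)\}$ of $\C^2$.
\item[(4.2)] Type {\rm II}, except for the roots $1,2,3,4$.
\item[(4.3)] Type {\rm III}.
\item[(4.4)] Type {\rm IV}, except for $(p,q,r)=(-\frac29,1,0)$.
\item[(4.5)] Type {\rm V}, except for $(\mu,s)=(2,0)$ and for $(\mu,r,s)=(-1,0,1)$.
\item[(4.6)] Type {\rm VI}, except for $\sigma A=\kappa B$, $\sigma B=-(\kappa+1)A$ with $\kappa\ne0,-1$.
\item[(4.7)] Type {\rm VII}, except for $\alpha=\beta$.
\item[(4.8)] Type {\rm VIII}.
\item[(4.9)] Type {\rm IX}.
\end{itemize}
\end{main}

Together with the results on hypersurfaces quoted above, this classifies all locally homogeneous CR-manifolds of dimension 5. Item (1.3) requires the list in dimension 4, which our method also produces. It involves two more types.

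\head{Type IV$^\circ$} $[X,Y]=Z$, $[Y,Z]=C$, $[X,Z]=pY+qZ+rC$, $[X,C]=qC$, where $p\ne0$, with $(p,q,r)\sim(c^2p,cq,r)$, $c\in\R^*$.

\head{Type VI$^\circ$} $\kk=\s(\sigma)\oplus\R T$, $X=A+T$, $Y=B$, with $\sigma$ taken up to a positive factor.

\begin{theorem}\label{four}
The locally homogeneous $4$-dimensional CR-manifolds of CR-dimension $1$ and finite type are, without repetitions, the cubic $v_2=x^2$, $v_3=x^3$, and the following manifolds with $\aut_pM_p=0$: type {\rm I} with $\ia$ not homogeneous; type {\rm II} except for the roots $1,2,3$; type {\rm IV}$^\circ$ with $9p+2q^2\ne0$; type {\rm VI}$^\circ$.
\end{theorem}

This list is larger than the one in the arXiv text of \cite{BK}; see Remark \ref{compare}. We claim no novelty for the underlying 4-dimensional Lie algebras with a generating plane. They are contained in the classification of left-invariant sub-Riemannian Engel structures by Beschastnyi and Medvedev \cite{BM}, which completes earlier work of Almeida.

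\begin{theorem}\label{stab}
In the setting of Theorem \ref{tri}, the group of automorphisms of the germ $(M,p)$ acts faithfully on $D_p$, and in class {\rm(C)} it is finite cyclic. For $n=5$:
\begin{itemize}
\item[(a)] it contains an element acting as $-1$ on $D_p$ exactly in Cases $2$ and $3$, in $(4.1)$ with $\ia$ invariant under $(x,y)\mapsto(-x,-y)$, in $(4.2)$ with $\pi$ even, in $(4.3)$ with $a=q=r=0$, and in $(4.7)$ and $(4.9)$;
\item[(b)] $\aut\,M_p$ has no simply transitive subalgebra exactly in $(3.2)$ with $\chi$ having no root in $(-\infty,0]$.
\end{itemize}
\end{theorem}

Section 2 passes from manifolds to Lie algebras and lists the marked algebras of dimensions 4 and 5. Section 3 decides which of them give equivalent manifolds, first for arbitrary $n$ and then for $n=4,5$.

\begin{remark}
For $n\ge6$ we do not give an explicit list. Theorem \ref{tri} shows that such a list has to describe essentially all generating pairs in all Lie algebras of that dimension. For instance, let $\kk$ be semisimple of dimension $n>3$. A generic pair generates $\kk$ \cite{Ku}. The algebras (E1)--(E3) have non-zero solvable quotients, and (E0) forces $\ad L$ to be nilpotent. Hence $\kk$ is the full symmetry algebra of a family of homogeneous CR-manifolds with $2n-n-2=n-2$ moduli.
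\end{remark}

\begin{remark}
The manifolds (2.1) and (3.1) are known models \cite{Kr,Sa}. When $\chi$ has distinct real roots, the distribution in (3.2) is the familiar one of two surfaces of constant curvature rolling on each other; see \cite{Wi}.
\end{remark}

\section{Homogeneous CR-manifolds and marked Lie algebras}

Let $M$ be locally homogeneous. Put $\g=\aut\,M_p$ and $\h=\aut_pM_p$.

\begin{prop}\label{product}
$M$ is equivalent to $N\times\R^k$, where $N$ is locally homogeneous and of finite type (possibly $N=\C$). The germ of $N$ is determined by $M$.
\end{prop}

\begin{proof}
By homogeneity, the brackets of sections of $D$ span an integrable distribution of constant rank. Let $N$ be its leaf through $p$. Elements of $\g$ preserve the foliation, so those tangent to $N$ at $p$ are tangent to $N$ everywhere. Hence $N$ is locally homogeneous. Choose $\xi_1,\dots,\xi_k\in\g$ whose values form a basis of a complement to $T_pN$. The map $(q,t)\mapsto\exp(t_1\xi_1)\cdots\exp(t_k\xi_k)\,q$ is a local diffeomorphism $N\times\R^k\to M$, and it is CR on each slice $t=\mathrm{const}$. So it is an equivalence.
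\end{proof}

If $k>0$, the fields on the factor $\R^k$ make $\h$ infinite-dimensional. \emph{From now on $M$ is of finite type and $n\ge4$.} Let $V=\{\xi\in\g:\xi_p\in D_p\}$.

The next proposition follows from Tanaka's theory \cite{Ta} and \cite[Proposition 1]{Kr}, where an earlier proof by Medori and Nacinovich is also acknowledged. We include a direct argument.

\begin{prop}\label{faithful}
The algebra $\h$ acts faithfully on $D_p\cong\C$. In particular it is abelian, of dimension at most $2$.
\end{prop}

\begin{proof}
Let $D^1=D$, $D^{j+1}=D^j+[D,D^j]$, and let $V^j=\{\xi\in\g:\xi_p\in D^j_p\}$, $V^0=\h$. For $\xi\in V^i$ and $\eta\in V^j$ take sections $\xi',\eta'$ of $D^i,D^j$ with the same values at $p$. Then $[\xi-\xi',\eta-\eta']_p=0$, and $\xi,\eta$ preserve the flag. So $[\xi,\eta]_p\equiv-[\xi',\eta']_p$ modulo $D_p^{\max(i,j)}$. It follows that $V$ generates $\g$, and that $\m=\bigoplus_{j\ge1}V^j/V^{j-1}$ is a graded Lie algebra of dimension $n$ generated by $\m_1\cong D_p$.

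Let $\dd$ be the algebra of derivations of $\m$ of degree $0$ that commute with $J$ on $\m_1$. Restriction to $\m_1$ identifies $\dd$ with $\R$ or $\C$. Let $\h_1$ be the kernel of $\h\to\dd$. For $F\in\h_1$, induction gives $[F,V^j]\subset V^{j-1}$. So $\ad F$ induces a map $f:\m\to\dd\oplus\m$ of degree $-1$ with
\[
f[u,v]=[fu,v]+[u,fv].
\]
We shall show that every such map is zero. Then $[\h_1,V]\subset\h_1$, so $\h_1$ is an ideal of $\g$ contained in $\h$. The fields of such an ideal have zero Taylor series at $p$, whence $\h_1=0$.

Let $e,v$ be a basis of $\m_1^{\C}$ with $f(v)=0$. Put $h=f(e)$, and suppose that $[h,e]=ae$, $[h,v]=bv$. By induction,
\[
f\bigl((\ad e)^kv\bigr)=k\Bigl(b+\frac{k-1}2a\Bigr)(\ad e)^{k-1}v .
\]
Let $k\ge2$ be least with $(\ad e)^kv=0$. Then $2b=-(k-1)a$.

If $\dd=\R$, such a basis exists and $a=b$. Hence $h=0$ and $f=0$.

If $\dd=\C$, let $L,\bar L$ be eigenvectors of $J$ in $\m_1^{\C}$. Then $\m^{\C}=\bigoplus\m_{j,l}$ is bigraded by the numbers of letters $L$ and $\bar L$. Suppose there is a non-zero $f$. Passing to a $\dd^{\C}$-weight component, and conjugating if necessary, we may assume that $f(\bar L)=0$, $h=f(L)\neq0$, and that $f$ lowers $j$ by one. With $e=L$, $v=\bar L$ we get $a\ne0$, so we may take $a=2$, $b=1-k$. For each $l\ge1$ the operators $\ad L$, $\ad h$, $-f$ make $\bigoplus_j\m_{j,l}$ a finite-dimensional $\mathfrak{sl}_2$-module, in which $\m_{j,l}$ has weight $2j-(k-1)l$. So $\m_{j,l}\ne0$ implies $\m_{j',l}\ne0$ for $j'=(k-1)l-j$, and by conjugation $\m_{l,j'}\ne0$. Choose $\m_{j,l}\neq0$ with $j<l$ and $l$ maximal. If $k\ge3$, then $j'>l$, which contradicts maximality. Thus $k=2$, so $\m_3=0$ and $n=3$. This is excluded.
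\end{proof}

So $\g$ is finite-dimensional, and we can use the standard description of homogeneous CR-germs by Lie algebras (see \cite{FK}). The germ $(M,p)$ is recovered from $(\g,\h,V,J)$, and equivalences of germs correspond to isomorphisms of these data. If a subalgebra $\kk$ is a vector space complement to $\h$, then $M\cong M(\kk,L)$, where $X,Y$ is a basis of $\kk\cap V$ with $JX=Y$ in $V/\h$. Conversely, each presentation $M\cong M(\kk,L)$ comes from such a complement.

\begin{prop}\label{embed}
$M(\kk,L)$ is the $K$-orbit of the base point in the local quotient $K^{\C}/\exp\C L$. Likewise $M(\g,H,L)$ is the $G$-orbit in $G^{\C}/\exp(\C H+\C L)$. If $\mathfrak n\subset\kk$ is an ideal of codimension $1$ containing $Y$, then $M(\kk,L)$ is equivalent to
\[
\{\nu\exp(tX)\exp(-tL):\ \nu\in N,\ t\in\R\}\subset N^{\C}.
\]
For types {\rm I} and {\rm II} it is given by the equations in the introduction.
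\end{prop}

\begin{proof}
The orbit map of $K$ is a generic immersion, because $\kk\cap\C L=0$ and $\kk+i\kk=\kk^{\C}$. Holomorphic functions on the quotient pull back to solutions of $Lf=0$. The same argument applies to triples. If $\kk^{\C}=\mathfrak n^{\C}\oplus\C L$, then $N^{\C}$ is a chart on the quotient. In this chart the image of $\exp(tX)$ is $\exp(tX)\exp(-tL)$.

On the manifold $v=F(x,y)$, the bundle $T^{0,1}$ is spanned by $X+iY$, where $X=\partial_x+F_y\cdot\partial_u$ and $Y=\partial_y-F_x\cdot\partial_u$. We have $[X,Y]=-\Delta F\cdot\partial_u$, and $\ad X,\ad Y$ act on fields $G(x,y)\cdot\partial_u$ as $\partial_x,\partial_y$. The solution space of the system defined by $\ia$ is dual to $\R[x,y]/\ia$ under $(f,u)\mapsto(f(\partial)u)(0)$. So $X,Y$ generate the algebra of type I, and a basis of this algebra is a frame. Such a frame is locally the left-invariant frame of the group. For the tube $w=u+i\varphi(t)$, the same reasoning applies to $X=\partial_t$, $Y=-\varphi'(t)\cdot\partial_u$.
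\end{proof}

An ideal $\mathfrak n$ as above exists for all types except VIII and IX.

We now list the marked algebras of dimensions 4 and 5. Let $P=\langle X,Y\rangle$. In most cases $P$ contains a distinguished line. Multiplying $L$ by a complex number, we then put $Y$ on this line, and the only remaining freedom is the \emph{scaling} $L\mapsto cL$, $c\in\R^*$.

Suppose first that $\kk$ is solvable. Then $\kk'=[\kk,\kk]$ is nilpotent of codimension 1 or 2. Recall that the non-abelian nilpotent algebras of dimension at most 4 are $\mathfrak{heis}_3$, $\mathfrak{heis}_3\oplus\R$ and the filiform algebra $\mathfrak n_4$.

If the codimension is 2, then $\ad X$ and $\ad Y$ commute on $\kk'/\kk''$. This makes $\kk'/\kk''$ a cyclic $\R[x,y]$-module generated by $Z=[X,Y]$. Here $\kk'$ is abelian or, for $n=5$, the Heisenberg algebra.

\head{Type I} If $\kk'$ is abelian, then $\kk'=\R[x,y]/\ia$, where $\ia$ is the annihilator of $Z$. Every ideal of codimension $n-2$ occurs. Replacing $L$ by $cL$, $c\in\C^*$, rotates and dilates $(x,y)$.

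\head{Type III} Let $\kk'=\mathfrak{heis}_3$. The cyclic module $\kk'/\kk''$ has dimension 2, so exactly one line in $P$ acts on it by scalars. Put $Y$ on this line. Then $Z$, $W=[X,Z]$, $C=[Z,W]$ is a basis of $\kk'$. Write
\[
[X,W]=pZ+qW+rC,\qquad [Y,Z]=aZ+bC,\qquad [Y,W]=aW+dC .
\]
The operators $\ad X,\ad Y$ are derivations of $\kk'$ exactly when $[X,C]=qC$ and $[Y,C]=2aC$. The rest of the Jacobi identity says that $[\ad X,\ad Y]=\ad Z$ on $\kk'$. On $Z$ this gives $d=bq$. On $W$ it gives $-(ar+bp)C=C$. On $C$ it holds identically. A scaling multiplies $Z,W,C$ by $c^2,c^3,c^5$, which gives the stated identification.

\medskip
If the codimension is 1, put $Y$ on the line $P\cap\kk'$. Then $\kk=\R X\ltimes\kk'$, and the Jacobi identity says only that $\delta=\ad X$ is a derivation of $\kk'$. The operator induced by $\delta$ on $\kk'/\kk''$ is invertible, because $\kk'=\delta\kk'+\kk''$. It has $Y$ as a cyclic vector, because $X,Y$ generate $\kk$.

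\head{Type II} If $\kk'$ is abelian, the only invariant is the characteristic polynomial $\pi$ of $\delta$. A scaling multiplies its roots by $c$.

\head{Types IV$^\circ$ and IV} Let $\kk'=\mathfrak{heis}_3$ or $\mathfrak{heis}_3\oplus\R$, with centre $\mathfrak z$. By cyclicity, $Y$ and $Z=[X,Y]$ form a basis modulo $\mathfrak z$. So $C=[Y,Z]$ spans $\kk''$, and $\delta Z=pY+qZ+U$ with $U\in\mathfrak z$. The derivation rule gives $\delta C=qC$, and invertibility gives $p\ne0$. If $n=4$, then $U=rC$, and we have type IV$^\circ$. If $n=5$, then $U\notin\kk''$ by cyclicity, and $\delta U=\lambda U+rC$ with $\lambda\ne0$. A unique scaling makes $\lambda=1$.

\head{Type V} Let $\kk'=\mathfrak n_4$. The centralizer $\ib$ of $\kk''$ in $\kk'$ is a $\delta$-invariant abelian ideal of dimension 3. By cyclicity, $Y\notin\ib$ and $\delta Y=\lambda Y+U$ with $U\in\ib\setminus\kk''$. Then $U$, $C_1=[Y,U]$, $C_2=[Y,C_1]$ is a basis of $\ib$. Write $\delta U=\mu U+rC_1+sC_2$. The derivation rule is equivalent to
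\[
\delta C_1=(\lambda+\mu)C_1+rC_2,\qquad \delta C_2=(2\lambda+\mu)C_2 .
\]
Invertibility means $\lambda\mu\ne0$, and a unique scaling makes $\lambda=1$.

\medskip
Now suppose that $\kk$ is not solvable. Its Levi factor $\s$ has dimension 3. Either $\kk=\s\oplus\mathfrak r$ with $\mathfrak r$ solvable, or $\kk=\sll\ltimes\R^2$ with the standard action. The components $A,B\in\s$ of $X,Y$ generate $\s$, so $A,B,[A,B]$ is a basis of $\s$. Since $\ad A$, $\ad B$ and $\ad[A,B]$ are traceless, $\ad[A,B]$ preserves $\langle A,B\rangle$ and acts there as a traceless operator $\sigma$. It is invertible because $\s$ is perfect. Thus $\s=\s(\sigma)$.

\head{Types VI$^\circ$, VI and VII} Let $\kk=\s\oplus\mathfrak r$, $X=A+X_0$, $Y=B+Y_0$. The second derived algebra of a subalgebra projecting onto $\s$ equals $\s$. So $X,Y$ generate $\kk$ exactly when $A,B$ generate $\s$ and $X_0,Y_0$ generate $\mathfrak r$.

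If $\mathfrak r=\R$, put $Y$ in $P\cap\kk'$, so that $Y_0=0$. A scaling multiplies $\sigma$ by $c^2$, and we get type VI$^\circ$. If $\mathfrak r$ is non-abelian, the same choice gives $[X_0,Y_0]=\lambda Y_0$ with $\lambda\neq0$. A unique scaling makes $\lambda=1$, and we get type VI. If $\mathfrak r=\R^2$, the only invariant is the quadratic form $\det(u,\sigma u)$, up to rotations and positive factors. Diagonalizing it gives type VII, with eigenvalues $\alpha,\beta$.

\head{Types VIII and IX} Let $X=(A,u)$ and $Y=(B,v)$ in $\sll\ltimes\R^2$. The matrices $A,B$ generate $\sll$ if and only if they have no common complex eigenvector. This is equivalent to $\det[A,B]\ne0$.

All Levi factors are conjugate under translations, and a translation by $w$ changes the vector part $Av-Bu$ of $[X,Y]$ by $\pm[A,B]w$. So exactly one Levi factor contains $[X,Y]$. We take it as the standard one, so that
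\[
Av=Bu .
\]
Isomorphisms between such normalized pairs are then given by $GL_2(\R)$. A proper subalgebra projecting onto $\sll$ is a Levi factor. Hence $X,Y$ generate $\kk$ exactly when $\det[A,B]\neq0$ and $(u,v)\ne(0,0)$.

If $u,v$ are independent, take them as the basis $e_1,e_2$. Traceless matrices with $Ae_2=Be_1$ are exactly those displayed in type VIII. The cubic is given by
\[
6\Phi(x,y)=\det\bigl((xA+yB)\xi,\ \xi\bigr),\qquad \xi=xe_1+ye_2 .
\]
So a rotation of $L$ rotates the variables, and a scaling multiplies $\Phi$ by $c$. The eigenvectors of $A$ and $B$ are the zeros of $\Phi_x$ and $\Phi_y$. Hence $\det[A,B]\ne0$ means that the discriminant of $\Phi$ is non-zero.

If $u,v$ are dependent, put $Y$ on the line where the vector part vanishes. Then $v=0$, $Bu=0$ and $B\ne0$. Let $e_1=u$, and choose $e_2$ with $Be_2=e_1$. We have $A_{21}\ne0$, since $e_1$ is not an eigenvector of $A$. So there is a unique such $e_2$ for which $A_{11}=0$. A scaling multiplies $A_{21}$ by $c^2$ and does not change $A_{12}$. This is type IX.

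\medskip
The types are distinguished by the structure of $\kk$ and $\kk'$, and in the last case by the rank of $(u,v)$. In each case we used up all the freedom in $L$ other than the stated identifications. We have proved the following.

\begin{theorem}\label{marked}
Every marked algebra of dimension $4$ is of exactly one of the types {\rm I, II, IV$^\circ$, VI$^\circ$}. Every marked algebra of dimension $5$ is of exactly one of the types {\rm I--IX}. Isomorphisms within a type are those stated in the introduction.
\end{theorem}

\section{The classification}

Non-isomorphic marked algebras can define the same manifold, but only if $\h\ne0$. We first describe these manifolds, and then all complements to $\h$.

Suppose that $\h\ne0$. By Proposition \ref{faithful}, a non-zero $\zeta\in\h$ acts as zero on $\h$ and invertibly on $V/\h$. Hence
\[
V=\h\oplus P,\qquad P=[\zeta,V]=[\h,V].
\]
The plane $P\cong D_p$ is canonically attached to the germ. Fix a basis $X,Y$ of $P$ with $JX=Y$, and put $L=X+iY$.

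\begin{prop}\label{AB}
If $\h\ne0$, then $M$ belongs to exactly one of the classes {\rm(A)} and {\rm(B)}. All assertions of Theorem \ref{tri} hold for these two classes.
\end{prop}

\begin{proof}
Suppose that some $\zeta\in\h$ acts on $P$ as a complex number $c$ with $\re c\ne0$. We may take $\re c=1$. The eigenvalues of $\ad\zeta$ on $V^j/V^{j-1}$ are sums of $j$ terms $c$ or $\bar c$, so they have real part $j$. Grouping generalized eigenspaces by real parts gives a grading
\[
\g=\h\oplus\g_1\oplus\g_2\oplus\cdots,\qquad \g_1=P .
\]
Its positive part $\m$ is generated by $P$ and is a complement to $\h$. So $M\cong M(\m,L)$ with $(\m,L)$ graded. Every derivation of $\m$ preserving $\C L$ defines an element of $\h$, so $\h$ is the algebra of all such derivations. Conversely, if $M=M(\m,L)$ with $(\m,L)$ graded, then $E\in\h$ and $[E,V]=\langle X,Y\rangle$. So $(\m,L)$ is the subalgebra generated by the canonical plane, and is an invariant of $M$.

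Otherwise $\h=\R H$, where $H$ acts on $P$ as $J$. Then $(\g,H,L)$ is a triple canonically attached to $M$. It is not flat, since a flat triple would give $E\in\h$. Conversely, let $M=M(\tilde\g,H,L)$ for a non-flat triple. Then $\tilde\g\subset\g$, and $[H,V]=\langle X,Y\rangle$ is the canonical plane. If $\h$ were larger than $\R H$, this plane would generate a graded algebra by the first paragraph. So $\h=\R H$ and $\g=\tilde\g$.
\end{proof}

\begin{prop}\label{exc}
A marked algebra of dimension $n\ge4$ defines a manifold with $\h\ne0$ if and only if it is exceptional.
\end{prop}

\begin{proof}
Let $\h\ne0$, and let $\kk\subset\g$ be a subalgebra complementary to $\h$. It is generated by $\kk\cap V$, which is the graph of a real-linear map $\lambda:P\to\h$. If $\lambda=0$, then $\kk$ is $\h$-invariant, and we have (E0). Assume that $\lambda\neq0$.

\emph{Class} (A). Here $\g=\m\rtimes\h$. The image of $\kk$ in the abelian quotient $\g/\m=\h$ is $\lambda(P)$. So the codimension of $\kk\cap\m$ in $\m$ equals the rank of $\lambda$.

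If the rank is 1, choose $L$ with $\lambda(Y)=0$, and put $\zeta=\lambda(X)$. A subalgebra of codimension 1 in a nilpotent algebra contains the derived algebra, so $\kk\cap\m=\R Y\oplus\m'$. Since $[X+\zeta,Y]\in\kk\cap\m$, we get $[\zeta,Y]\in\R Y$. So $\zeta$ is a real multiple of $E$, and after a scaling $\zeta=E$. This is (E1).

If the rank is 2, then $\h=\R E+\R H$, and $\kk$ contains an element of $E+\m$. As $\ad E$ is invertible on $\m$, this element equals $e^{\ad u}E$ for some $u\in\m$. The subalgebra $e^{-\ad u}\kk$ contains $E$, so it is graded. It projects onto $\h$, so it contains $\h$. It does not contain $P$, and $P$ is $\h$-irreducible. By dimension it equals $\h\oplus\m'$. Therefore
\[
\kk=\{\zeta-[\zeta,u_1]:\zeta\in\h\}\oplus\m',
\]
where $u_1$ is the component of $u$ in $P$. This is a complement to $\h$ exactly when $u_1\ne0$. Choosing $L$ with $X=-u_1$, we get (E2).

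\emph{Class} (B). Here $\kk$ has codimension 1 and $H\notin\kk$. Let $\mathfrak c$ be the largest ideal of $\g$ contained in $\kk$. By Lie's theorem on subalgebras of codimension one (see \cite{Ho}), either $\dim\g/\mathfrak c\le2$, or $\g/\mathfrak c\cong\sll$ and $\kk/\mathfrak c$ is a Borel subalgebra. Since $\lambda\ne0$, we have $P\not\subset\mathfrak c$. So the images of $H,L,\bar L$ are non-zero eigenvectors of $\ad H$ with distinct eigenvalues, and $\g/\mathfrak c\cong\sll$. In this quotient $[X,Y]$ commutes with $H$, so $[X,Y]=\kappa H$, and necessarily $\kappa<0$. After a scaling, $\g/\mathfrak c=\e_{-1}$. The group $\exp(\R\ad H)$ rotates $L$ and permutes the Borel subalgebras of $\e_{-1}$ transitively. One of them is $\langle X,Y-H\rangle$, because
\[
[X,Y-H]=Y-H\quad\text{in }\e_{-1}.
\]
After a rotation of $L$ we get (E3).

Conversely, in (E0) the derivation gives a non-zero element of $\h$. The generators in (E1), (E2), (E3) lie, respectively, in the subalgebras
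\[
\R(X+E)\oplus\R Y\oplus\m',\qquad \R(X+E)\oplus\R(Y+H)\oplus\m',
\]
and the preimage of $\langle X,Y-H\rangle$. These are complements to $\R E$, $\R E+\R H$ and $\R H$, and each is generated by the given pair because the manifold has finite type. So the exceptional algebra defines $M(\m,L)$ or $M(\g,H,L)$, and $\h\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
The case $\h\ne0$ is Proposition \ref{AB}. If $\h=0$, then $\g$ together with the plane $V$ is a marked algebra canonically attached to $M$, and $M\cong M(\g,L)$. By Proposition \ref{exc}, the marked algebras obtained in this way are exactly the non-exceptional ones.
\end{proof}

We now specialize to $n=4$ and $n=5$.

\begin{prop}\label{multi}
For $n=4$, class {\rm(A)} consists of the cubic, and there are no triples of dimension $n+1$. For $n=5$, class {\rm(A)} consists of $(2.1)$ and $(3.1)$, and class {\rm(B)} is the family $(3.2)$.
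\end{prop}

\begin{proof}
A graded marked algebra of dimension at most 5 has depth at most 4. Its second derived algebra lies in degrees $\ge5$, and so vanishes. Hence it is of type I with $\ia$ homogeneous. Up to rotation, $\ia=(y,x^2)$ for $n=4$, and $\ia=(x,y)^2$ or $(y,x^3)$ for $n=5$. Proposition \ref{embed} gives the equations. Only $(x,y)^2$ is invariant under all rotations, so only (2.1) has $\dim\h=2$.

Consider a triple with $n\geq4$. The space $V^3/V^2$ is a non-zero quotient of $P\otimes(V^2/V^1)$, on which $H$ acts irreducibly. So it has dimension 2, and $n\ge5$. Let $n=5$, and put $Z=[X,Y]$, $L_1=i[Z,L]$. Then $H,Z,L,L_1,\bar L,\bar L_1$ is a basis of $\g^{\C}$. The eigenvalues of $\ad H$ on it are $0,0,-i,-i,i,i$. Therefore
\[
[L,\bar L]=-2iZ,\qquad [L,L_1]=0,\qquad [L_1,\bar L]=-2i(bZ+aH)
\]
for some $a,b\in\C$. The Jacobi identity for $Z,L,\bar L$ gives $[L_1,\bar L]=[L,\bar L_1]$. Conjugating the last displayed relation, we find that $a$ and $b$ are real.

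The operators $\ad H$, $\ad L$, $\ad\bar L$ are now known on the whole basis. As $H,L,\bar L$ generate $\g^{\C}$, the pair $(a,b)$ determines all brackets. These relations hold in $\g_\chi$ for $\chi=t^2-bt-a$, with $Z=tH$ and $L_1=tL$. So $\g\cong\g_\chi$. Replacing $L$ by $cL$ multiplies the roots of $\chi$ by $|c|^2$. The triple is flat exactly when $\chi=t^2$, since otherwise $\ad Z$ is not nilpotent on the subalgebra generated by $X,Y$.
\end{proof}

\begin{prop}\label{list}
For $n=4$ and $n=5$, the exceptional marked algebras are exactly those excluded in Theorem \ref{four} and in Case $4$ of the Main Theorem.
\end{prop}

\begin{proof}
We go through the four constructions.

\head{(E0)} If $\re c\ne0$, the algebra is graded by the proof of Proposition \ref{AB}. So it is of type I with $\ia$ homogeneous. If $\re c=0$, adjoining the derivation gives a triple in which $X,Y$ generate a proper subalgebra. So $n=5$ and the triple is $\g_\chi$. In $\g_\chi$ the elements $X,Y$ generate the span of all $t^jX$, $t^jY$, $t^{j+1}H$ with $j\ge0$. This is proper exactly when $\chi=t(t-b)$. For $b=0$ it is graded. For $b\ne0$ it is $\e_b\oplus\R^2$, which is type VII with $\alpha=\beta=b$.

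\head{(E1)} Put $X'=X+E$, $Z=[X,Y]$ and $Z'=[X',Y]=Y+Z$.

Suppose first that $\m$ corresponds to a rotation of the ideal $(y,x^{n-2})$. Then $\m$ has an abelian ideal $\ib\supset\m'$ of codimension 1. If $Y\in\ib$, then $\kk'=\ib$, and $\ad X'$ has eigenvalues $1,\dots,n-1$ on it. This is type II with these roots. If $Y\notin\ib$, then $X-rY\in\ib$ for some $r$, and every $r\in\R$ occurs. In this case
\[
[X',Z]=2Z+r[Y,Z],\qquad [X',Z']=-2Y+3Z'+r[Y,Z'] .
\]
For $n=4$ we get type IV$^\circ$ with parameters $(-2,3,r)$, that is, with $9p+2q^2=0$. For $n=5$ we get type V with $U=Z$ and $(\mu,r,s)=(2,r,0)$.

Suppose next that $\m$ corresponds to $(x,y)^2$. Put $U=[X,Z]$. Then $[X',Z']=-2Y+3Z'+U$ and $[X',U]=3U$. Scaling by $1/3$ gives type IV with $(p,q,r)=(-\frac29,1,0)$.

\head{(E2)} Here $\m$ corresponds to $(x,y)^2$, and $\kk'=\m'$ is abelian. The joint eigenvalues of $\ad(X+E)$ and $\ad(Y+H)$ are $(2,0)$ in degree 2 and $(3,\pm i)$ in degree 3. So $\kk$ is of type I, and $\ia$ is the ideal of these three points.

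\head{(E3)} A homomorphism $\g_\chi\to\e_{-1}$ of the required kind sends $t^jH$ to $(-1)^jH$. So it exists exactly when $\chi=(t+1)(t-\kappa)$ for some $\kappa\in\R$.

Let $\kappa\ne-1$. Then $\g_\chi=\e_{-1}\oplus\e_\kappa$ and $\kk=\langle X_0,Y_0\rangle\oplus\e_\kappa$, with $[X_0,Y_0]=Y_0$. The components of the generators in $\e_\kappa$ are $A=X$ and $B=Y-H$. They satisfy
\[
[A,B]=\kappa H+Y,\qquad [[A,B],A]=\kappa B,\qquad [[A,B],B]=-(\kappa+1)A .
\]
For $\kappa\ne0$ this is the excluded curve of type VI. For $\kappa=0$ the algebra $\kk'$ is abelian, spanned by $Y_0$ and by $X,Y\in\e_0$. The joint eigenvalues of the generators on it are $(1,0)$ and $(0,\pm i)$. This is the remaining excluded ideal of type I.

Let $\kappa=-1$. Put $\eta=t+1$, so that $\eta^2=0$, and put $Y'=Y-H$. Then $[X,Y']=Y'+U$ with $U=\eta H$, and
\[
C_1=[Y',U]=\eta X,\qquad C_2=[Y',C_1]=\eta(H-Y),\qquad [X,U]=-\eta Y=-U+C_2 .
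\]
This is type V with $(\mu,r,s)=(-1,0,1)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem and of Theorem \ref{four}]
For manifolds of finite type apply Theorem \ref{tri}. Classes (A) and (B) are given by Proposition \ref{multi}. Class (C) is the list of Theorem \ref{marked} with the algebras of Proposition \ref{list} removed. This proves Theorem \ref{four} and Cases 2--4. Case 1 follows from Proposition \ref{product}, Cartan's classification \cite{Ca} and Theorem \ref{four}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
An automorphism of the germ induces an automorphism of $\g$ preserving the canonical plane $P$, where we put $P=V$ if $\h=0$. If it is the identity on $D_p$, it fixes the transitive subalgebra generated by $P$. Since it also fixes $p$, it is the identity. In class (C) the group consists of the automorphisms of $\kk$ preserving $\C L$. This is an algebraic group, and its Lie algebra is zero because (E0) is excluded. So it is a finite subgroup of $\C^*$, hence cyclic.

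An element acting as $-1$ on $D_p$ exists exactly when the scaling by $c=-1$ leaves the structure constants unchanged. This always holds in classes (A) and (B). For types I--IX, the effect of a scaling was computed in Section 2, and this gives (a).

Manifolds of classes (A) and (C) have a simply transitive algebra by definition. By the proofs of Propositions \ref{exc} and \ref{list}, $\R H$ has a complementary subalgebra in $\g_\chi$ exactly when $\chi$ has a zero root or a negative root. This gives (b).
\end{proof}

\begin{remark}\label{compare}
We compare Theorem \ref{four} with the arXiv text of \cite{BK}. We have not checked the journal version, which may differ.

Proposition 2.8 of that text asserts that the algebras $\mathfrak{su}(2)\oplus\R$ and $\sll\oplus\R$ give only degenerate manifolds. Type VI$^\circ$ shows that this is not so. By Proposition \ref{embed}, its manifolds are $S\cdot\exp(\R\Lambda)\subset S^{\C}$ with $\Lambda=A+iB$. The argument in \cite{BK} drops the real part of $\Lambda$, which changes the orbit when $[A,B]\ne0$. For example, take $S=SU(2)$ and $\Lambda=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. In the coordinates $z=g_{11}$, $w_2=g_{21}$, $w_3=g_{12}/g_{11}$ on $SL_2(\C)$, the manifold is
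\[
|z|^2+|w_2|^2=1,\qquad v_3=\im(w_2/\bar z).
\]
It is of finite type, and its full symmetry algebra is $\mathfrak{su}(2)\oplus\R$. Every non-degenerate surface listed in \cite{BK} has a solvable transitive algebra, so this manifold is not among them.

There are two smaller differences. The family $v_2=e^y$, $v_3=e^{\gamma x+\delta y}$ of type I has two moduli, while only $\gamma=1$ is listed there. Type II also contains tubes with real exponents of different signs, such as $v_2=y^2$, $v_3=1/y$.
\end{remark}

\end{document}
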